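\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\M{\mathrm{M}}
\newcommand\lc{\operatorname{lc}}
\newcommand\hgt{\operatorname{ht}}
\renewcommand\phi{\varphi}

\begin{document}

\title[Special curves without equidistribution]{An elementary proof of the Baker--DeMarco theorem on special curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and DeMarco determined which polynomially parameterized families of complex polynomials contain infinitely many postcritically-finite maps. We give a short, self-contained proof of their theorem, of its extension to arbitrary marked points, and of their result on cubic polynomials with a prescribed multiplier. A Vandermonde determinant takes the place of arithmetic equidistribution, and a comparison of degrees of formal series takes the place of the theory of polynomial decompositions.
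\end{abstract}

\maketitle

\section{Introduction}

A complex polynomial of degree $d\geq 2$ is \emph{postcritically finite} (PCF) when each of its critical points has a finite orbit. A curve in the moduli space of polynomials should contain infinitely many such maps only when relations among the critical orbits force it to. Baker and DeMarco \cite{BD2} formulated this principle and proved it for two classes of rational curves. The aim of this paper is to prove their theorems by elementary means.

\subsection{Statement of main results}
The three theorems below are Theorems 1.1--1.3 of \cite{BD2}; only the proofs are new. The first concerns the curves $\mathrm{Per}_1(\lambda)$ in the space of cubic polynomials.

\begin{theorem}\label{Per1}
Fix $\lambda\in\C$. There are infinitely many conjugacy classes of PCF cubic polynomials with a fixed point of multiplier $\lambda$ exactly when $\lambda=0$.
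\end{theorem}

The other two concern a family
\begin{equation}\label{family}
f_t(z)=z^d+u_2(t)z^{d-2}+\dots+u_d(t),\qquad u_j\in\C[t],
\end{equation}
in which the $u_j$ are not all constant. (This assumption is implicit in \cite{BD2}, and it cannot be dropped; see Example \ref{constant}.) A \emph{marked point} is a polynomial $a\in\C[t]$. We write $a_n(t)=f_t^n(a(t))$, and call $a$ \emph{active} if the functions $a_n$ do not form a normal family on $\C$. Put
\[
S_a=\{t: \{a_n(t)\}_n \text{ is finite}\},\qquad \M_a=\{t:\{a_n(t)\}_n\text{ is bounded}\}.
\]
The \emph{normalized bifurcation measure} of an active point is the probability measure proportional to $\Delta G_a$, where $G_a=\lim d^{-n}\log^+|a_n|$. We say that $a$ is \emph{related} to $b$ if there are $h\in\C[t,z]$ and integers $k\geq1$ and $n,m\geq0$ such that
\begin{equation}\label{related}
h_t\circ f_t^k=f_t^k\circ h_t\quad\text{and}\quad a_n(t)=h_t(b_m(t))\quad\text{for all }t.
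\end{equation}

\begin{theorem}\label{main}
Suppose the critical points of the family \eqref{family} are given by $c_1,\dots,c_{d-1}\in\C[t]$. Then these four conditions are equivalent:
\begin{enumerate}
\item infinitely many parameters $t$ give a PCF map $f_t$;
\item all active $c_i$ have the same normalized bifurcation measure;
\item for each active $c_i$, the set $\M_{c_i}$ is the connectedness locus of the family;
\item each active $c_i$ is related to each active $c_j$.
\end{enumerate}
\end{theorem}

\noindent
Most of the content of Theorem \ref{main} lies in a statement about arbitrary marked points.

\begin{theorem}\label{preperiodic}
For active marked points $a,b$ of the family \eqref{family}, these three conditions are equivalent:
\begin{enumerate}
\item $S_a\cap S_b$ is infinite;
\item $S_a=S_b$;
\item $a$ is related to $b$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof that (1) implies (3). Let $\phi$ be the B\"ottcher series of $f$. After passing to iterates, we can form the Laurent series $W=\phi(a)^q/\phi(b)^p$ in $1/t$, where $p/q=\deg a/\deg b$ in lowest terms.

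The first step shows that $W$ is constant. If $W=\zeta(1+ct^{-e}+\cdots)$ with $c\neq0$, then iterating $n$ times multiplies $c$ by $d^n$. This yields two polynomials of equal degree whose values on $S_a\cap S_b$ stay bounded at every place, while their leading coefficients are in the ratio $d^nc$. A Vandermonde determinant shows that this is impossible for large $n$ (Proposition \ref{determinant}).

The second step constructs $h$. Let $z^{-\tau(m)}$ be the first negative power of $z$ that occurs in $\phi^m$. If $W$ is constant, then $\tau(p^N)\geq p^N$ and $\tau(q^N)\geq q^N$ for all $N$. On the other hand, the degeneration of $f_t$ at $t=\infty$ forces all $m$ with $\tau(m)\geq d$ to have a common factor. So $p$ or $q$ equals $1$, and $h$ is a multiple of the polynomial part of a power of $\phi$.

The proof of Theorem \ref{preperiodic} occupies \S\S\ref{activity}, \ref{arithmetic} and \ref{relation}. It quotes only the basic inequalities for the Weil height and one textbook fact about ring homomorphisms. Theorem \ref{main} is deduced in \S\ref{final}. Section \ref{cubics} proves Theorem \ref{Per1} and is not used elsewhere.

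\subsection{Relation to earlier work}
The proof in \cite{BD2}, which builds on \cite{BD1,GHT}, rests on equidistribution on Berkovich lines over number fields and function fields. It also uses Benedetto's theorem on heights over function fields \cite{Be}, the Medvedev--Scanlon classification of invariant curves \cite{MS}, and Ritt's theorem on commuting polynomials \cite{Ri}. Pakovich \cite{Pa} later gave a shorter proof of the classification, still using Ritt's second decomposition theorem. The equivalence of (1) and (4) in Theorem \ref{main} has been extended to all curves of polynomials by Favre and Gauthier \cite{FG} and, in a suitable form, to curves of rational maps by Ji and Xie \cite{JX}. Both works begin with equidistribution. We use none of these results, and we do not claim the greater generality of \cite{FG,JX}.

Several ideas are borrowed. The B\"ottcher relation, the passage to polynomial parts, and the comparison of the leading terms of the remainders all come from \cite[\S5]{BD2}. There the comparison, made on a suggestion of Ghioca, serves to show that $\zeta$ is a root of unity; we apply it to all powers of $W$ at once. The cubic normal form in \S\ref{cubics} and the Green function arguments in \S\ref{final} also follow \cite{BD2}.

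Combining Vandermonde determinants with the product formula goes back to Fekete \cite{Fe}, and bases built from iterates appear in \cite{Ba,Lo,Me}. Specializations of controlled height are a standard tool, as in \cite{Gy}. The divisibility used in Proposition \ref{active} is familiar from the study of polynomial cycles \cite{Na}, and Lemma \ref{common factor} is an argument in the style of Davenport \cite{Da}. I have not found elsewhere the use of the factor $d^n$ in the first step, or the common factor argument in the second.

\subsection{Examples}
The first example shows the arithmetic step in its simplest form. The second explains the assumption on the family.

\begin{example}
Take $f_t=z^2+t$, $a=0$ and $b=1$, a case treated in \cite{BD1}. We have $b_{n+1}-a_{n+1}=(b_n-a_n)(b_n+a_n)$, so for $n\geq 1$ the polynomials $t(b_n-a_n)$ and $a_n$ have the same degree, with leading coefficients $2^{n-1}$ and $1$. On $S_a\cap S_b$ their values are algebraic integers whose conjugates are bounded independently of $n$. By Proposition \ref{determinant}, $S_a\cap S_b$ is finite.
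\end{example}

\begin{example}\label{constant}
For the constant family $z^2$, the points $a=t^2$ and $b=t^3$ are active and $S_a=S_b$. A polynomial commuting with an iterate of $z^2$ is a monomial in $z$ with constant coefficient, so degrees show that $a$ is not related to $b$.
\end{example}

\section{Activity and degree growth}\label{activity}

In this section we characterize active points and prove the easy implications of Theorem \ref{preperiodic}. We regard $f$ as an element of $\C[t][z]$, and write $\deg$ and $\lc$ for the degree and leading coefficient in $t$. A marked point $a$ is \emph{large} if $\deg a>\deg u_j$ for all $j$. In that case every $a_n$ is large, and $\deg a_n=d^n\deg a$.

\subsection{An escape estimate}
The following lemma holds over any field with an absolute value, and it allows the $u_j$ to be constant.

\begin{lemma}\label{escape}
Let $a$ be large of degree $m\geq1$. Let $C\geq1$ bound the absolute values of $1/\lc a$ and of the coefficients of $a$ and the $u_j$. Put $L=dm$ if the absolute value is archimedean, and $L=1$ if not. If the sequence $a_n(s)$ is bounded, then $|s|$ and all the $|a_n(s)|$ are at most $(LC)^{2m}$.
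\end{lemma}

\begin{proof}
Put $r=\max(1,|s|)$ and $R=LCr^{m-1}$. The triangle inequality gives
\begin{equation}\label{near one}
|f_s(z)/z^d-1|\leq R/|z|^2<1/|z|\qquad\text{for }|z|>R.
\end{equation}
For such $z$ we get $|f_s(z)|>|z|(|z|-1)$ in the archimedean case, where $R\geq2$, and $|f_s(z)|=|z|^d$ otherwise. Either way, the orbit of $z$ stays in $\{|z|>R\}$ and tends to infinity. Hence $|a_n(s)|\leq R$ for all $n$.

The terms of $a(s)$ below the leading one have a sum of absolute value at most $R$. So $|a(s)|\leq R$ implies $|s|^m/C\leq LR$, that is, $r\leq(LC)^2$. It follows that $R\leq(LC)^{2m-1}$.
\end{proof}

\subsection{Active points}

\begin{prop}\label{active}
For a marked point $a$ of the family \eqref{family}, these conditions are equivalent:
\begin{enumerate}
\item $a$ is active;
\item the polynomials $a_n$ are pairwise distinct;
\item some $a_n$ is large.
\end{enumerate}
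When they hold, $S_a$ is infinite. When they fail, $S_a=\C$.
\end{prop}

\begin{proof}
If (2) fails, the $a_n$ form a finite family. So $a$ is not active and $S_a=\C$.

Suppose (2) holds and (3) fails, so that the degrees of the $a_n$ are bounded. The nonzero polynomial $a_{n+k}-a_n$ divides $a_{n+k+1}-a_{n+1}$, and the quotient is the divided difference $f[a_n,a_{n+k}]$. For fixed $k\geq1$, this quotient must therefore be constant for all large $n$. Take $n$ large and put $x_i=a_{n+i}$ for $0\leq i\leq d$, so that every $f[x_i,x_j]$ is constant. The higher divided differences lie in $\C[t]$ and satisfy
\[
(x_i-x_j)\,f[x_i,x_j,\dots]=f[x_i,\dots]-f[x_j,\dots],
\]
so by induction they are constant too. Since $f$ is monic and centered, its divided difference at $d$ points is their sum. Thus any $d$ of $x_0,\dots,x_d$ have constant sum, and each $x_i$ is constant. So $a_n$ is constant for all large $n$, and $f$ sends infinitely many constants to constants. This forces every $u_j$ to be constant, a contradiction.

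Finally assume (3); we may take $a$ itself to be large. The polynomial $Q=(a_{n+2}-a_{n+1})/(a_{n+1}-a_n)$ has degree $D\geq d^n$. At a zero of $Q$ we have $a_{n+2}=a_{n+1}$, and at a zero of $Q+1$ we have $a_{n+2}=a_n$. Since $Q'$ has only $D-1$ zeros, $Q(Q+1)$ has at least $D+1$ distinct zeros. Hence $S_a$ is infinite. The sequence $a_n(t)$ is thus bounded for some $t$, but by Lemma \ref{escape} not for all $t$. This cannot happen in a normal family of entire functions, so $a$ is active.
\end{proof}

\begin{lemma}\label{easy}
If $a$ is active and related to $b$, then $S_a=S_b$ and $\M_a=\M_b$.
\end{lemma}

\begin{proof}
Take $h,k,n,m$ as in \eqref{related}. If $h$ did not involve $z$, we would have $a_{n+k}=f^k(h)=h=a_n$, and $a$ would not be active. So $h$ has positive degree in $z$. Its leading coefficient $\alpha\in\C[t]$ satisfies $\alpha=\alpha^{d^k}$, and is therefore a nonzero constant. Thus every $h_t$ is a nonconstant polynomial. It maps the $f_t^k$-orbit of $b_m(t)$ onto that of $a_n(t)$, so one of these orbits is finite, or bounded, exactly when the other is.
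\end{proof}

\section{An arithmetic bound for leading coefficients}\label{arithmetic}

This section contains the substitute for equidistribution, and a lemma that lets us apply it over $\C$.

\subsection{Heights}
The absolute Weil height of a tuple $x=(x_1,\dots,x_r)$ in a number field $K$ is
\[
\hgt(x)=\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\log\max(1,|x_1|_v,\dots,|x_r|_v),
\]
where $|\cdot|_v$ extends a standard absolute value of $\Q$. Note that a common bound for the entries at each place bounds $\hgt(x)$, however long the tuple is. We use three consequences of the triangle inequality and the product formula \cite[Chapter 1]{BG}.
\begin{itemize}
\item[(H1)] For $\alpha,\beta\in\Qbar^{\,*}$ and $m\in\Z$, we have $\hgt(\alpha^m)=|m|\hgt(\alpha)$ and $\hgt(\alpha/\beta)\leq\hgt(\alpha,\beta)$. For tuples, $\hgt(x,y)\leq\hgt(x)+\hgt(y)$.
\item[(H2)] Let $F_1,\dots,F_k$ be integer polynomials of degree at most $m$, each with coefficients whose absolute values sum to at most $L$, where $L\geq1$. Then $\hgt(F_1(x),\dots,F_k(x))\leq m\hgt(x)+\log L$.
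\item[(H3)] A root of a nonzero polynomial with coefficient tuple $x$ has height at most $\hgt(x)+\log2$.
\end{itemize}

\subsection{The determinant}
Let $P$ have degree $D$. The polynomials $t^iP^j$ with $0\leq i<D$ and $0\leq j<k$ have degrees $0,1,\dots,Dk-1$. Listing them in this order and evaluating at $s_1,\dots,s_{Dk}$, we obtain by column operations
\begin{equation}\label{vandermonde}
\det\big(s_l^{\,i}P(s_l)^j\big)=(\lc P)^{Dk(k-1)/2}\prod_{l<l'}(s_{l'}-s_l).
\end{equation}

\begin{prop}\label{determinant}
Let $P,Q\in\Qbar[t]$ have the same degree $D\geq2$, and let $s_1,\dots,s_N\in\Qbar$ be distinct, where $N=D^2$. If $H$ is the height of the tuple formed by all the $s_l$, $P(s_l)$ and $Q(s_l)$, then
\[
\hgt(\lc P/\lc Q)\leq 2H+4.
\]
\end{prop}

\begin{proof}
Let $\Delta_P$ and $\Delta_Q$ be the determinants \eqref{vandermonde} for $P$ and $Q$ with $k=D$, and put $M=N(D-1)/2$. Both are nonzero, and $\Delta_P/\Delta_Q=(\lc P/\lc Q)^M$. Each is a signed sum of $N!$ monomials of degree $2M$ in the entries of the tuple. By (H1) and (H2),
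\[
M\hgt(\lc P/\lc Q)\leq\hgt(\Delta_P,\Delta_Q)\leq 2MH+\log N!\,.
\]
Finally, $\log N!\leq2N\log D\leq 2N(D-1)=4M$.
\end{proof}

\subsection{Specialization}

\begin{lemma}\label{specialize}
For each finite tuple $x$ of complex numbers there is a constant $H_0$ with the following property. Every finitely generated ring $\Lambda\subset\C$ containing the entries of $x$ admits a homomorphism $\sigma:\Lambda\to\Qbar$ with $\hgt(\sigma x)\leq H_0$.
\end{lemma}

\begin{proof}
Let $y$ be a transcendence basis of $\Q(x)$. For each entry $x_i$, fix a polynomial over $\Z[y]$ that vanishes at $x_i$ and has leading coefficient $g_i\neq0$. Since $\Lambda$ is a domain finitely generated over $\Z[y]$, there is a nonzero $g\in\Z[y]$ such that every homomorphism $\Z[y]\to\Qbar$ not killing $g$ extends to $\Lambda$ \cite[Proposition 5.23]{AM}. Send $y$ to a tuple of roots of unity at which $g\prod g_i$ does not vanish, and let $\sigma$ be an extension. By (H2), each $\sigma x_i$ is a root of a nonzero polynomial whose coefficients have height bounded independently of $\Lambda$. Now apply (H3) and (H1).
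\end{proof}

Here we have taken $y$ among the entries of $x$, so that $\Z[y]\subset\Lambda$.

\section{Cubic polynomials with a prescribed multiplier}\label{cubics}

We now prove Theorem \ref{Per1}, as a first application of \S\ref{arithmetic}.

\subsection{Multiplier zero}
In the family $z^3-3t^2z+t+2t^3$, the critical point $t$ is fixed. The second iterate of the other critical point $-t$ has degree $9$, so it is large. By Proposition \ref{active}, infinitely many parameters are PCF. Conjugate members of the family have the same value of $t^2$, so we get infinitely many conjugacy classes.

\subsection{Nonzero multiplier}
A cubic polynomial with a fixed point of multiplier $\lambda\neq0$ is conjugate to
\[
f_s(z)=\lambda z-\frac\lambda2\Big(s+\frac1s\Big)z^2+\frac\lambda3z^3
\]
for some $s\neq0$. The critical points are $s$ and $1/s$, and $f_s=f_{1/s}$. Suppose that the set $S$ of PCF parameters is infinite.

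Every cycle of a PCF map is repelling or superattracting \cite[Corollary 14.5]{Mi}. Hence $\lambda$ is algebraic, for otherwise an automorphism of $\C$ would produce a PCF cubic with a fixed point of multiplier $1/\pi$.

Put $A_n(s)=f_s^n(s)$, so that $A_1=\lambda s/2-\lambda s^3/6$. By induction, $A_n$ is a polynomial of degree $3^n$ that vanishes at $0$; in particular $S\subset\Qbar$. Let $\ell_n$ be its leading coefficient and $w_n$ its coefficient of $s$. For $n\geq1$ we have $\ell_{n+1}=(\lambda/3)\ell_n^3$, and so
\begin{equation}\label{recursions}
\frac\lambda3\,\ell_n^2=\Big(\frac{\lambda^3}{108}\Big)^{3^{n-1}},\qquad w_0=1,\quad w_{n+1}=\frac\lambda2\,w_n(2-w_n).
\end{equation}

\begin{lemma}\label{cubic bound}
The finite tuples formed from the numbers $s^{\pm1}$ and $A_n(s^{\pm1})$, with $s\in S$ and $n\geq0$, have uniformly bounded height.
\end{lemma}

\begin{proof}
Fix a place. By symmetry we may assume $|s|\geq1$. The cubic term of $f_s$ dominates, and $z$ escapes, once $|z|>C|s|$ for a suitable constant $C$. So both critical orbits lie in $\{|z|\leq C|s|\}$. The inequality $|A_1(s)|\leq C|s|$ then gives $|s|\leq C'$. The constants depend only on $\lambda$ and the underlying place of $\Q(\lambda)$, and we may take $C=C'=1$ at the finite places where $2$, $3$ and $\lambda$ are units.
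\end{proof}

\subsection{Proof of Theorem \ref{Per1}}
Fix $n\geq1$, and put $D=3^n$ and $N=D^2$. Implied constants will not depend on $n$. Choose $s_1,\dots,s_N\in S\setminus\{\pm1\}$ so that the numbers $y_l=s_l+1/s_l$ are distinct. Define polynomials $P$ and $Q$ in $y=s+1/s$ by
\[
P(y)=A_n(s)+A_n(1/s),\qquad Q(y)=y\,A_n(s)A_n(1/s).
\]
Their degrees are at most $D$, and their coefficients of $y^D$ are $\ell_n$ and $\ell_nw_n$.

Let $\Delta$ be the determinant \eqref{vandermonde} for $P$ at the points $y_l$, with $k=D$. Let $\Delta'$ be the determinant for $A_n$ at the $2N$ points $s_l^{\pm1}$, with $k=2D$. For $l\neq l'$, the four differences $s_l^{\pm1}-s_{l'}^{\pm1}$ have product $(y_l-y_{l'})^2$. Therefore
\[
\Delta'=\pm\,\ell_n^{\,ND}\,\Delta^2\prod_l(s_l-1/s_l).
\]
By Lemma \ref{cubic bound} and (H2), the nonzero numbers $\Delta'$, $\Delta$ and $\prod(s_l-1/s_l)$ have height $O(ND)$. Hence $\hgt(\ell_n)=O(1)$, and \eqref{recursions} gives $\hgt(\lambda^3/108)=0$.

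At every place above $2$ we thus have $|\lambda|^3=1/4$, that is, $|\lambda/2|=2^{1/3}$. By \eqref{recursions} and induction, $|w_{n+1}|=2^{1/3}|w_n|^2$ at these places. So $w_n\neq0$ and $\hgt(w_n)\to\infty$. But Proposition \ref{determinant}, applied to $Q$ and $P$ at the points $y_l$, gives $\hgt(w_n)=O(1)$. This is a contradiction. \qed

\section{From common parameters to a commuting polynomial}\label{relation}

We return to the family \eqref{family} and prove Theorem \ref{preperiodic}. All series in this section are formal.

\subsection{The B\"ottcher series}
Put $\rho=\max_j(\deg u_j)/j$, which is positive. Let $\cR$ be the ring of series
\[
g=\sum_{j\geq0}g_j(t)z^{-j},\qquad g_j\in\C[t],\quad\deg g_j\leq\rho j.
\]
It is complete for the $z^{-1}$-adic topology, and its elements with $g_0=1$ have rational powers in $\cR$, defined by the binomial series. We use two kinds of continuous ring homomorphism on $\cR$.
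\begin{itemize}
\item The \emph{top part} $\bar g\in\C[[1/z]]$ is obtained by replacing each $g_j$ with its coefficient of $t^{\rho j}$ (which is $0$ if $\rho j\notin\Z$).
\item If $a$ is large, then $\deg a>\rho$, and substituting $z=a$ maps $\cR$ to $\C[[1/t]]$.
\end{itemize}
Set
\[
E_n=\frac{f^{n+1}(z)}{f^n(z)^d}=1+\sum_{j=2}^du_j\,f^n(z)^{-j}.
\]
By induction, $f^n(z)/z^{d^n}$ and $E_n$ lie in $\cR$, and $E_n=1+O(z^{-2d^n})$. For $n\geq1$ we have $\bar E_n=1$, because $\deg u_j<\rho jd^n$. The \emph{B\"ottcher series} is
\[
\phi(z)=z\prod_{n\geq0}E_n^{1/d^{n+1}}=z+O(1/z).
\]
Thus $\phi/z$ lies in $\cR$, and its top part is $\bar E_0^{1/d}$. For a large point $a$, substitution gives
\begin{equation}\label{product}
\phi(a)=a\prod_{n\geq0}\big(a_{n+1}/a_n^d\big)^{1/d^{n+1}}\in\C((1/t)).
\end{equation}
Since $a_{n+1}/a_n^d=1+O(t^{-\deg a_n})$, we read off that
\begin{equation}\label{functional}
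\phi(a)^{d^n}=\phi(a_n)=a_n\big(1+O(t^{-\deg a_n})\big).
\end{equation}

Now fix large points $a$ and $b$. Write $\deg a/\deg b=p/q$ in lowest terms, and put
\[
W=\phi(a)^q/\phi(b)^p.
\]
This is a power series in $1/t$ with nonzero constant term.

\subsection{The series $W$ is constant}

\begin{prop}\label{W constant}
If $S_a\cap S_b$ is infinite, then $W$ is constant.
\end{prop}

\begin{proof}
Suppose that $W=\zeta(1+ct^{-e}+\cdots)$ with $c\neq0$ and $e\geq1$. The polynomials $A=a_n^q$ and $B=b_n^p$ have the same degree $D\geq 2$. For large $n$, \eqref{functional} gives
\[
A/B=\xi\,(1+d^nc\,t^{-e}+\cdots),\qquad\xi=\zeta^{d^n}.
\]
Hence $P=t^e(A/\xi-B)$ also has degree $D$, and
\begin{equation}\label{ratios}
\lc A/\lc B=\xi,\qquad \lc P/\lc B=d^nc.
\end{equation}
Choose distinct points $s_1,\dots,s_{D^2}\in S_a\cap S_b$.

Let $x$ be the tuple formed by the coefficients of $a$, $b$ and the $u_j$, together with $1/\lc a$, $1/\lc b$, $c$ and $1/c$. It does not depend on $n$. Let $\Lambda$ be the ring generated by the entries of $x$, the $s_l$, and the inverses of the differences $s_l-s_{l'}$ for $l\ne l'$. It contains $\xi^{\pm1}$ and the coefficients of $A$, $B$ and $P$. Apply the homomorphism of Lemma \ref{specialize} to all of these objects, keeping their names.

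The leading coefficients of $a,b,A,B,P$ remain nonzero, so $a$ and $b$ remain large and \eqref{ratios} still holds. The $s_l$ remain distinct, and $a(s_l)$ and $b(s_l)$ remain preperiodic. All the data are now algebraic, and $\hgt(x)=O(1)$. Here and below, $O(1)$ denotes a bound independent of $n$.

By Lemma \ref{escape}, applied at every place, the tuple of all the $s_l$, $A(s_l)$ and $B(s_l)$ has height $O(1)$. Proposition \ref{determinant} for $A$ and $B$ gives $\hgt(\xi)=O(1)$. By (H1) and (H2), the tuple of all the $s_l$, $P(s_l)$ and $B(s_l)$ then has height $O(1)$ as well. Proposition \ref{determinant} for $P$ and $B$ gives $\hgt(d^nc)=O(1)$. Therefore
\[
n\log d=\hgt(d^n)\leq\hgt(d^nc)+\hgt(c)=O(1),
\]
which is false for large $n$.
\end{proof}

\subsection{Powers of the B\"ottcher series}
For $m\geq1$, write
\[
\phi^m=F_m+T_m,\qquad T_m=\sum_{j\geq1}\gamma_{m,j}(t)z^{-j},
\]
where $F_m\in\C[t][z]$ is monic of degree $m$ in $z$. Note that $F_1=z$. Let $\tau(m)$ be the least $j$ with $\gamma_{m,j}\neq0$, or $\infty$ if there is none. Since $\deg\gamma_{m,j}\leq\rho(m+j)$, the first nonzero term of $T_m(a_n)$ dominates the others once $n$ is large. So for fixed $m$,
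\begin{equation}\label{tail}
\deg T_m(a_n)=-\tau(m)\,d^n\deg a+O(1)\qquad\text{as }n\to\infty,
\end{equation}
and likewise for $b$.

\begin{lemma}\label{common factor}
There is an integer $\delta>1$ that divides every $m$ with $\tau(m)\geq d$.
\end{lemma}

\begin{proof}
The polynomial $\bar f=z^d\bar E_0\in\C[z]$ is monic and centered, and it differs from $z^d$ by the choice of $\rho$. It therefore has a root of multiplicity $\nu<d$. Put $\delta=d/\gcd(d,\nu)$.

Suppose $\tau(m)\geq d$. Taking the top part of $(\phi/z)^m$ gives
\[
\bar E_0^{m/d}=F/z^m+O(z^{-m-d})
\]
for a monic $F\in\C[z]$ of degree $m$. Hence $\bar f^{\,m}/F^d=1+O(z^{-m-d})$, and logarithmic differentiation gives
\[
m\bar f'/\bar f-dF'/F=O(z^{-m-d-1}).
\]
Multiplying by $\bar fF$, which has degree $m+d$, turns the left side into a polynomial that is $O(1/z)$. So the left side vanishes, and $\bar f^{\,m}=F^d$. Thus $d\mid m\nu$, which means that $\delta\mid m$.
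\end{proof}

\subsection{Construction of $h$}

\begin{prop}\label{construct}
If $W$ is constant and $\deg a\geq\deg b$, then $a$ is related to $b$.
\end{prop}

\begin{proof}
Write $W=\zeta$ and $\xi_n=\zeta^{d^n}$. By \eqref{functional}, $\phi(a_n)^{qk}=\xi_n^k\,\phi(b_n)^{pk}$ for all $k\geq1$. Fix $k$ and let $n$ be large. By \eqref{tail}, the series $T_{qk}(a_n)$ and $T_{pk}(b_n)$ involve only negative powers of $t$, while $F_{qk}(a_n)$ and $F_{pk}(b_n)$ are polynomials in $t$. Therefore
\begin{equation}\label{split}
F_{qk}(a_n)=\xi_n^k\,F_{pk}(b_n),\qquad T_{qk}(a_n)=\xi_n^k\,T_{pk}(b_n).
\end{equation}

We first show that $q=1$. Compare degrees in the second equation using \eqref{tail}, and let $n\to\infty$. This gives $p\,\tau(qk)=q\,\tau(pk)$, with both sides possibly infinite. In other words,
\[
\frac{\tau(qk)}{qk}=\frac{\tau(pk)}{pk}\qquad\text{for all }k\geq1.
\]
So $\tau(m)/m$ has the same value at $m=q^d,\,pq^{d-1},\dots,p^d$, and hence $p^d\tau(q^d)=q^d\tau(p^d)$. Since $p$ and $q$ are coprime, $\tau(q^d)\geq q^d$ and $\tau(p^d)\geq p^d$. If $q\geq2$, then $p^d\geq q^d\geq d$, and Lemma \ref{common factor} makes $\delta$ a common factor of $p^d$ and $q^d$. This is absurd, so $q=1$.

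The first equation of \eqref{split}, with $k=1$, now says that $a_n=h_n(b_n)$ for large $n$, where $h_n=\xi_nF_p$. Consequently the polynomial $f\circ h_n-h_{n+1}\circ f$ vanishes at $z=b_n$. The degrees in $t$ of its coefficients are bounded independently of $n$, whereas $\deg b_n\to\infty$. So it vanishes identically:
\begin{equation}\label{intertwine}
f\circ h_n=h_{n+1}\circ f\qquad\text{for all large }n.
\end{equation}
Dividing by $\xi_{n+1}=\xi_n^d$, we obtain
\[
F_p^d+\sum_{j=2}^d\xi_n^{-j}u_jF_p^{d-j}=F_p\circ f.
\]
The powers of $F_p$ are linearly independent over $\C[t]$. So if $j$ is an index with $u_j\neq0$, then $\xi_n^{j}$ is the same for all large $n$. Thus $\xi_n$ takes only finitely many values, and $h_{n+k}=h_n$ for some large $n$ and some $k\geq1$. Applying \eqref{intertwine} $k$ times gives $f^k\circ h_n=h_n\circ f^k$. Hence \eqref{related} holds with $h=h_n$ and $m=n$.
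\end{proof}

\subsection{Proof of Theorem \ref{preperiodic}}
Lemma \ref{easy} shows that (3) implies (2), and Proposition \ref{active} shows that (2) implies (1). Assume (1). Replacing $a$ and $b$ by iterates does not change $S_a$ or $S_b$, and a relation between iterates is a relation between the original points. So by Proposition \ref{active} we may assume that $a$ and $b$ are large, with $\deg a\geq\deg b$. Propositions \ref{W constant} and \ref{construct} then give (3). \qed

\section{Proof of Theorem \ref{main}}\label{final}

It remains to treat the two analytic conditions. We use the standard facts that $G_a$ is continuous and subharmonic, vanishes exactly on $\M_a$, and is harmonic off $\M_a$ (see \cite{BH} or \cite{FG}). We also use that the Julia set of a polynomial is connected exactly when all its critical orbits are bounded \cite[Theorem 9.5]{Mi}.

Let $a$ be large. In the notation of Lemma \ref{escape}, if $|t|>(LC)^2$ then $|a(t)|>R$. So \eqref{near one} gives $|a_{n+1}(t)/a_n(t)^d-1|<1/2$ for all $n$. The product in \eqref{product} therefore converges uniformly near $t=\infty$, and its limit has the formal product as its Laurent expansion. The partial products for $\phi(a)$ have modulus $|a_n(t)|^{1/d^n}$. Putting $\hat G_a=G_a/\deg a$, we obtain
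\begin{equation}\label{green}
\hat G_a=\frac{\log|\phi(a)|}{\deg a}=\log|t|+O(1)\qquad\text{near }\infty.
\end{equation}
In particular the normalized bifurcation measure is $\frac1{2\pi}\Delta\hat G_a$.

Passing to an iterate changes neither this measure nor $\M_a$. So in place of a pair of active critical points, we may consider large iterates $a$ and $b$ of them with $\deg a\geq\deg b$. By \eqref{green}, the function $\hat G_a-\hat G_b$ is bounded on $\C$. By Proposition \ref{active}, an inactive critical point is preperiodic for every $t$. Hence the PCF parameters form the set $\bigcap S_{c_i}$, and the connectedness locus is $\bigcap\M_{c_i}$, where both intersections run over the active $c_i$. Condition (3) thus says that $\M_a=\M_b$ for every such pair.

\medskip{\bf (1) $\implies$ (2).}
By Theorem \ref{preperiodic} and Lemma \ref{easy}, $\M_a=\M_b$. The bounded continuous function $\hat G_a-\hat G_b$ vanishes on this compact nonempty set and is harmonic off it, including at $\infty$. By the maximum principle it is zero, so the two measures agree.

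\medskip{\bf (2) $\implies$ (3).}
The function $\hat G_a-\hat G_b$ is bounded and harmonic on $\C$, hence constant. Both $\hat G_a$ and $\hat G_b$ have minimum $0$, so they are equal. Their zero sets $\M_a$ and $\M_b$ therefore coincide.

\medskip{\bf (3) $\implies$ (4).}
The maximum principle again gives $\hat G_a=\hat G_b$. By \eqref{green}, the holomorphic function $W=\phi(a)^q/\phi(b)^p$ has modulus $1$ near $\infty$, so it is constant. By Proposition \ref{construct}, $a$ is related to $b$.

\medskip{\bf (4) $\implies$ (1).}
By Lemma \ref{easy}, the sets $S_{c_i}$ are the same for all active $c_i$, and by Proposition \ref{active} they are infinite. So their intersection is infinite. (If no critical point is active, every parameter is PCF.) \qed

\end{document}
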